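\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Bloch-Okounkov coefficients from one bijection]{The Fourier coefficients of the Bloch-Okounkov $n$-point function from one bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Bringmann and Milas, which expresses the Fourier coefficients of the Bloch-Okounkov $n$-point function through Rogers' false theta function. The proof rests on a single identity, obtained by deleting a row from a partition. We then use the same identity to recover the full asymptotic expansion of these coefficients.
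\end{abstract}

\maketitle

\section{Introduction and statement of results}

In \cite{BO}, S. Bloch and A. Okounkov attached to the infinite wedge representation a formal series $F(t_1,\dots,t_n)$, the \emph{$n$-point function}, whose coefficients are power series in $q$ (see Section 2 for the definition). K. Bringmann and A. Milas \cite{BM} discovered that all of these coefficients are governed by Rogers' false theta function
\[
T(q):=\sum_{\ell\geq 0}(-1)^\ell q^{\frac{\ell(\ell+1)}{2}}.
\]
To state their result, fix integers $r_1>\dots>r_m\geq 0$ and $s_{m+1}>\dots>s_n\geq 0$, where $0\leq m\leq n$, and let $G_{\mathbf r,\mathbf s}(q)$ be the coefficient of
\[
t_1^{r_1+\frac12}\cdots t_m^{r_m+\frac12}\,t_{m+1}^{-s_{m+1}-\frac12}\cdots t_n^{-s_n-\frac12}
\]
in $F(t_1,\dots,t_n)$. The following is Theorem 1.2 of \cite{BM}.

\begin{theorem}\label{main}
There are unique Laurent polynomials $P$ and $Q$ such that
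\begin{multline*}
\prod_{\substack{1\leq j\leq m\\ m+1\leq k\leq n}}\left(1-q^{r_j+s_k+1}\right)
\prod_{1\leq j<k\leq m}\left(1-q^{r_j-r_k}\right)
\prod_{m+1\leq j<k\leq n}\left(1-q^{s_j-s_k}\right)G_{\mathbf r,\mathbf s}(q)\\
=P(q)T(q)+Q(q).
\end{multline*}
\end{theorem}

We impose no condition relating the $r_j$ to the $s_k$, and the polynomials we obtain have integer coefficients.

The proof in \cite{BM} uses the Jacobi triple product identity to write $G_{\mathbf r,\mathbf s}$ as a constant term in an auxiliary variable (for such formulas see also \cite{B,O}). This is expanded into an $n$-fold sum. Two recursions, one for the $r_j$ and one for the $s_k$, reduce it to double sums, which are then evaluated separately.

Our proof needs none of these steps. We index the coefficients as $G_K$, where $K$ is a finite set of integers of either sign, and show by one bijection that
\begin{equation}\label{key}
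G_{K-1}=q^a\left(G_{K\setminus\{a\}}-G_K\right)\qquad\text{for every } a\in K,
\end{equation}
where $K-1:=\{k-1:k\in K\}$. If $K$ has one element, iterating \eqref{key} produces $T$. If $K$ has more, we use that \emph{the left-hand side does not depend on $a$}. Comparing two choices of $a$ lowers the size of $K$, at the cost of one of the factors in Theorem \ref{main}. The only fact about $q$-series that enters is Euler's generating function for partitions.

Several of the ingredients are known in other settings. For one-element sets, the recursion \eqref{key} and the move on partitions behind it belong to Dyson's theory of the rank-set \cite{D}; see also Berkovich and Garvan \cite{BG}. In statistical mechanics, the $G_K$ correspond to correlations of occupation numbers of free fermions in the canonical ensemble, and \eqref{key} is a many-point analogue of a relation of Schmidt, recalled in \cite[Section II]{S}. The closest work is that of Sch\"onhammer \cite{S}, which contains, in this language, both consequences \eqref{one} and \eqref{two} of \eqref{key}. There they have separate derivations. The first is a limit of a combination of two recursions for finitely many particles, and the second comes from a commutator calculation under the trace. Giraud, Grabsch, and Texier \cite{GGT} obtain the second from generating functions and determinants. The contribution of this paper is the observation that one bijection gives both relations at once, with no limit in the number of particles, and that Theorem \ref{main} follows from them directly.

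The other main result of \cite{BM} is the asymptotic expansion of $G_{\mathbf r,\mathbf s}$ as $q\to1$. We deduce it from \eqref{key} as well, without a modular transformation; see Theorem \ref{asym}. Its first terms are as follows.

\begin{corollary}\label{cor}
With $r:=\sum_{j=1}^m r_j$ and $s:=\sum_{j=m+1}^n s_j$, we have, as $y\to0^+$,
\[
G_{\mathbf r,\mathbf s}\left(e^{-2\pi y}\right)=\frac1{2^n}\left(1-\pi\left(r-s+m+\frac{n(n-3)}4\right)y+O\left(y^2\right)\right).
\]
\end{corollary}

Theorem \ref{main} is proved in Section 2, and the asymptotics are treated in Section 3.

\section{The coefficients of $F(t_1,\dots,t_n)$}

We begin with the definition of $F$ used in \cite{BM} and its standard translation into partitions (cf. \cite{BO,O}). The fermions $\psi(u),\psi^*(u)$, $u\in\Z+\frac12$, satisfy $[\psi^*(u),\psi(v)]_+=\delta_{u+v,0}$ and otherwise anticommute. Those with $u>0$ annihilate the vacuum $\mathbf 1$. The charge zero space $\mathcal F_0$ has the basis
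\begin{equation}\label{basis}
\psi\left(-\beta_1-\tfrac12\right)\cdots\psi\left(-\beta_d-\tfrac12\right)
\psi^*\left(-\alpha_1-\tfrac12\right)\cdots\psi^*\left(-\alpha_d-\tfrac12\right)\mathbf 1,
\end{equation}
where $d\geq0$, $\alpha_1>\dots>\alpha_d\geq0$, and $\beta_1>\dots>\beta_d\geq0$. The operator $L(0)$ multiplies \eqref{basis} by $\sum_j(\alpha_j+\beta_j+1)$. With $(q;q)_\infty:=\prod_{j\geq1}(1-q^j)$, one sets
\[
F(t_1,\dots,t_n):=(q;q)_\infty\,\mathrm{tr}_{\mathcal F_0}A(t_1)\cdots A(t_n)q^{L(0)},
\]
where
\[
A(t):=\sum_{k\in\Z}N_k\,t^{k+\frac12},\qquad N_k:=\psi^*\left(-k-\tfrac12\right)\psi\left(k+\tfrac12\right).
\]

Encode \eqref{basis} by the set $S$ obtained from the negative integers by removing the $-\beta_j-1$ and adjoining the $\alpha_j$. By the anticommutation relations, $N_k$ fixes \eqref{basis} if $k\in S$ and annihilates it otherwise. Since equally many elements are removed and adjoined, the sets that occur are exactly those whose $j$th largest element is $-j$ for all large $j$. These are the sets
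\[
S(\lambda):=\{\lambda_j-j: j\geq1\},
\]
where $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ is a partition, padded with zeros. The size $|\lambda|$ is the sum of the adjoined elements minus the sum of the removed ones, which is the eigenvalue of $L(0)$. Hence, for $K=\{k_1,\dots,k_n\}\subset\Z$, the coefficient of $t_1^{k_1+1/2}\cdots t_n^{k_n+1/2}$ in $F$ is
\begin{equation}\label{GK}
G_K:=(q;q)_\infty\sum_{\lambda:\,K\subset S(\lambda)}q^{|\lambda|}\in\Z[[q]].
\end{equation}
By Euler's formula, $G_\emptyset=1$. We abbreviate $G_k:=G_{\{k\}}$.

In this notation $G_{\mathbf r,\mathbf s}=G_K$ for the $n$-element set
\begin{equation}\label{K}
K=\{r_1,\dots,r_m,-s_{m+1}-1,\dots,-s_n-1\},
\end{equation}
and the three products in Theorem \ref{main} combine to
\[
\Delta_K:=\prod_{\substack{a,b\in K\\ a>b}}\left(1-q^{a-b}\right).
\]

\subsection{The key identity: deleting a row}

\begin{lemma}\label{lemma}
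Identity \eqref{key} holds for every finite set $K\subset\Z$ and every $a\in K$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a partition with $a-1\in S(\lambda)$, say $\lambda_j-j=a-1$. Delete its $j$th row, which may be empty, and add a box to each row above it:
\[
\mu:=(\lambda_1+1,\dots,\lambda_{j-1}+1,\lambda_{j+1},\lambda_{j+2},\dots).
\]
Then
\[
S(\mu)=(S(\lambda)+1)\setminus\{a\},\qquad |\lambda|-|\mu|=\lambda_j-(j-1)=a.
\]
Every partition $\mu$ with $a\notin S(\mu)$ arises from exactly one $\lambda$, because the $i$th largest element of $(S(\mu)\cup\{a\})-1$ is $-i$ for all large $i$. Under this bijection, the $\lambda$ with $K-1\subset S(\lambda)$ correspond to the $\mu$ for which $S(\mu)$ contains $K\setminus\{a\}$ but not $a$. In view of \eqref{GK}, this is \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $R:=\Z[q,q^{-1}]$, and consider the $R$-module $M:=RT+R$. We show by induction on $|K|\geq 1$ that $\Delta_KG_K\in M$.

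For one-element sets, Lemma \ref{lemma} reads
\begin{equation}\label{one}
G_{a-1}=q^a(1-G_a)\qquad(a\in\Z).
\end{equation}
Iterating this in $\Z[[q]]$ for $a=0,1,2,\dots$ gives
\[
G_{-1}=1-q\left(1-q^2\left(1-q^3(1-\cdots)\right)\right)=T.
\]
Moreover, \eqref{one} shows that $G_{a-1}\in M$ if and only if $G_a\in M$. So $G_a\in M$ for all $a\in\Z$.

Now let $|K|\geq2$ and choose $a>b$ in $K$. By Lemma \ref{lemma}, both $q^a(G_{K\setminus\{a\}}-G_K)$ and $q^b(G_{K\setminus\{b\}}-G_K)$ equal $G_{K-1}$. Therefore
\begin{equation}\label{two}
\left(1-q^{a-b}\right)G_K=G_{K\setminus\{b\}}-q^{a-b}G_{K\setminus\{a\}}.
\end{equation}
Multiply \eqref{two} by the factors of $\Delta_K$ that belong to pairs other than $(a,b)$. The left-hand side becomes $\Delta_KG_K$. The multiplier is divisible by $\Delta_{K\setminus\{a\}}$ and by $\Delta_{K\setminus\{b\}}$, so the right-hand side lies in $M$ by induction. This proves the existence of $P$ and $Q$.

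For uniqueness, let $P$ be any non-zero Laurent polynomial. The gaps between triangular numbers tend to infinity, so for large $\ell$ the summand $(-1)^\ell q^{\ell(\ell+1)/2}P$ of $PT$ shares no exponent with any other summand. Thus $PT$ is not a Laurent polynomial, and $PT+Q=0$ forces $P=Q=0$. \qed

\begin{example}\label{ex}
($n=2$) Take $m=1$ and $r_1=s_2=0$, so that $K=\{0,-1\}$. We have $G_{-1}=T$ and $G_0=1-T$, and \eqref{two} gives
\[
(1-q)G_{\{0,-1\}}=1-(1+q)T,\qquad G_{\{0,-1\}}=q^2-q^4-q^5+\cdots.
\]
The leading term comes from $\lambda=(1,1)$, for which $S(\lambda)=\{0,-1,-3,-4,\dots\}$.
\end{example}

\begin{remark}
Section 2.3 of \cite{BM} states that the coefficients with two opposite exponents vanish. Example \ref{ex} shows that, with the above definition of $F$, they need not. The proof just given covers them along with all the others.
\end{remark}

\section{Asymptotics}

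In this section $q=e^{-2\pi y}$ with $y>0$, and $K=\{k_1,\dots,k_n\}$ has $n\geq1$ elements.

\subsection{An exact Gaussian integral}

For a function $g$ on $\R$, put
\[
\langle g\rangle:=\frac1{\sqrt y}\int_\R g(z)e^{-\frac{\pi z^2}{y}}dz .
\]
With $\zeta:=e^{2\pi iz}$, we have $\langle\zeta^\ell\rangle=q^{\ell^2/2}$. We further let
\[
f(w):=\frac1{1+e^w},\qquad w_k:=2\pi\left(\left(k+\tfrac12\right)y+iz\right),
\]
so that $e^{w_k}=q^{-k-1/2}\zeta$.

\begin{proposition}\label{integral}
We have $G_K=\left\langle\prod_{k\in K}f(w_k)\right\rangle$.
\end{proposition}

\begin{proof}
Denote the right-hand side by $I_K$. Since $q^a(f(w_a)^{-1}-1)=q^{-1/2}\zeta$, the quantity $q^a(I_{K\setminus\{a\}}-I_K)$ is the same for all $a\in K$. So the $I_K$ also satisfy \eqref{two}, and by induction it is enough to treat $K=\{k\}$.

Put $u_\ell:=(-1)^{\ell-1}q^{\ell(\ell+2k+1)/2}$. Iterating \eqref{one} gives $G_k=\sum_{\ell\geq1}u_\ell$. Expanding $f(w_k)$ in a geometric series, which converges uniformly in $z$, gives $I_{\{k\}}=\sum_{\ell\geq1}u_\ell$ if $k\geq0$, and $I_{\{k\}}=-\sum_{\ell\leq0}u_\ell$ if $k<0$. These two expressions agree, because $u_{-2k-1-\ell}=-u_\ell$ implies $\sum_{\ell\in\Z}u_\ell=0$.
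\end{proof}

\subsection{Asymptotics of $G_K$}

As in \cite{BM}, we now expand in terms of the Euler polynomials $E_\nu(x)$ and integrate termwise. We use
\begin{equation}\label{euler}
f(w)=\frac12\sum_{\nu\geq0}E_\nu(0)\frac{w^\nu}{\nu!}\qquad(|w|<\pi)
\end{equation}
and the moments
\begin{equation}\label{moments}
\left\langle z^\ell\right\rangle=
\begin{cases}
\pi^{-\frac{\ell+1}2}\,\Gamma\left(\frac{\ell+1}2\right)y^{\frac\ell2}&\text{if $\ell$ is even},\\
0&\text{if $\ell$ is odd}.
\end{cases}
\end{equation}

\begin{theorem}\label{asym}
For every $N\in\N$ we have, as $y\to0^+$,
\[
G_K=\frac1{2^n}\sum 2^\nu\pi^{\nu-\frac\ell2}i^\ell\,\frac{\Gamma\left(\frac{\ell+1}2\right)}{\sqrt\pi}\,y^{\nu-\frac\ell2}
\prod_{j=1}^n\frac{E_{\nu_j}(0)\left(k_j+\frac12\right)^{\nu_j-\ell_j}}{\ell_j!\,(\nu_j-\ell_j)!}+O\left(y^N\right).
\]
Here $\nu:=\sum_j\nu_j$ and $\ell:=\sum_j\ell_j$, and the sum runs over all integers $0\leq\ell_j\leq\nu_j$ $(1\leq j\leq n)$ with $\ell$ even and $\nu-\frac\ell2<N$.
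\end{theorem}

\begin{proof}
The function $\Phi(y,z):=\prod_{k\in K}f(w_k)$ is holomorphic near $(0,0)$. Let $\Phi_N$ be the part of its Taylor series of total degree less than $2N$. Fix a small $\delta>0$ and let $0<y\leq\delta$.

If $|z|\leq\delta$, then $\Phi-\Phi_N\ll y^{2N}+z^{2N}$. If $z$ is real with $|z|>\delta$, then $\Phi_N\ll z^{2N}$, and $\Phi\ll y^{-n}$ because $|1+e^{w_k}|\geq|1-q^{-k-1/2}|\gg y$. Hence, for all real $z$,
\[
\Phi-\Phi_N\ll y^{2N}+z^{2N}+y^{-n}z^{2N+2n}.
\]
By Proposition \ref{integral} and \eqref{moments}, it follows that $G_K=\langle\Phi_N\rangle+O(y^N)$.

By \eqref{euler}, the binomial theorem, and \eqref{moments}, the integral $\langle\Phi_N\rangle$ is the main term in the statement with the condition $\nu-\frac\ell2<N$ replaced by $\nu<2N$. Since $\ell\leq\nu$, the former condition implies the latter, and each of the finitely many extra terms is $O(y^N)$.
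\end{proof}

\begin{remark}
For the set \eqref{K}, Theorem \ref{asym} is Theorem 3.4 of \cite{BM}, with the infinite series there read as an asymptotic series. To match the terms, use $E_{\nu_j}(0)=(-1)^{\nu_j}E_{\nu_j}(1)$ for $j\leq m$, the relation $k_j+\frac12=-(s_j+\frac12)$ for $j>m$, and the fact that $\ell$ is even.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $N=2$ in Theorem \ref{asym}, and recall that $E_0(0)=1$, $E_1(0)=-\frac12$, and $E_2(0)=0$. The terms with $(\nu,\ell)=(0,0)$, $(1,0)$, and $(2,2)$ contribute to the sum
\[
1,\qquad -\pi y\sum_{j=1}^n\left(k_j+\frac12\right),\qquad\text{and}\qquad -\pi y\,\frac{n(n-1)}4,
\]
respectively. For the set \eqref{K} we have $\sum_j(k_j+\frac12)=r-s+m-\frac n2$, which gives the stated coefficient of $y$.
\end{proof}

\end{document}
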